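\documentclass[aps,pre,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\def\d{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{When a reservoir stabilises a periodically driven classical spin chain:\\
symmetry vs. frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a locally driven classical spin chain settles to a
local Floquet-Gibbs state at high frequencies and to a global rotating-frame
Gibbs state at low ones. Here we determine its long-time behaviour rigorously,
for every frequency and every smooth periodic field, after adding conservative
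collisions to the reservoir. These may be arbitrarily rare and may begin
arbitrarily far from the driven spins. The outcome is decided by symmetry. If
the field rotates uniformly about the symmetry axis of the reservoir, all limit
states are mixtures of rotating-frame Gibbs states, and a chain of length $L$
selects a single positive temperature on the timescale $L^2$. In every other
case the driven spins reach infinite temperature, in a time that does not grow
with $L$. The absorbed energy is bounded above and below by multiples of
$\min(\sqrt t,L)$, with a prefactor that is not suppressed at high frequencies.
Finally, we prove that the Floquet-Gibbs state appears as a long transient. The
strictly collisionless problem remains open.
\end{abstract}
\maketitle

\section{Introduction}

The second law implies that a system prepared in equilibrium can, on average,
only gain energy from a cyclic drive. It does not say how much is gained or
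which state results. Isolated many-body systems are expected to absorb energy
until they reach infinite temperature, even if the drive is local \cite{Ponte}.
Fast driving delays this process for an exponentially long time
\cite{Abanin,MKS,Mori,Howell}, but upper bounds on heating do not tell us what
happens afterwards. Proofs that heating actually occurs are rare. A recent one
covers classical Floquet maps of algebraic origin \cite{Kapustin}.

Veness and Brandner proposed that a large reservoir can avert overheating
\cite{VB,VBshort}. They simulated a classical spin chain with a rotating field on
a few sites and found two regimes. At high frequencies the driven spins follow a
Floquet-Gibbs ensemble at the initial temperature. At low frequencies they
synchronise with the field, and the chain approaches a Gibbs state in the
rotating frame. The temperature of this state is fixed by an energy balance, or
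has to be fitted while global relaxation is incomplete. These authors expected
the lifetime of the synchronised state to grow with the size of the reservoir,
and asked whether other couplings and protocols admit similar protection. Their
conclusions rest on simulations and on an assumption of ergodicity.

The required ergodic properties have not been established for the Hamiltonian
chain. We therefore follow the practice of adding a weak noise that respects the
conservation laws \cite{FFL,FLO,BO}. Results of this kind describe
translation-invariant stationary states of undriven systems, or chains attached
to thermostats, including periodically forced harmonic chains \cite{KLO}. Our
problem is non-linear and has neither a thermostat nor translation invariance.
The driven spins, and any prescribed finite part of the reservoir, keep their
exact Hamiltonian equations of motion.

In this setting we obtain three results. First, we classify the long-time states
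for all periodic protocols. The rotating-frame ensemble of Ref.~\cite{VB} holds
at \emph{every} frequency if the field rotates uniformly and the couplings are
axially symmetric. Any other protocol, and any in-plane anisotropy, sends the
driven spins to infinite temperature, however long the reservoir. Second, we find
the growth law of the absorbed energy, with matching upper and lower bounds.
Third, we derive the high-frequency ensemble with an error bound. It describes a
window of times rather than a separate steady state.

The proofs use several known ideas. Entropy production controls currents and
block averages, as in Refs.~\cite{HS,GPV}. Commutators carry equilibrium
properties along a Hamiltonian chain, as in Refs.~\cite{FFL,EPR}. Our collisions
combine Creutz's demons \cite{Creutz}, the redistribution rule of
Ref.~\cite{KMP}, and an analogue of velocity flips \cite{BO}. That a precessing
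source can raise the spin chemical potential to its own frequency is familiar
from the spin battery \cite{battery}.

Section~\ref{sec:system} defines the model and derives its entropy balance.
Section~\ref{sec:undriven} collects properties of the undriven chain. In
Sec.~\ref{sec:driven} we state the results and analyse the Hamiltonian region.
In Sec.~\ref{sec:reservoir} we control the reservoir and complete the proofs.

\section{System and collisions}\label{sec:system}

\subsection{Dynamics}

We consider $L$ unit spins with the Hamiltonian
\be
H(t)=H_0+V(t),\qquad H_0=\sum_{j=1}^{L-1}h_j,\qquad
h_j=-\bS_j^\top J_j\bS_{j+1},\qquad V(t)=\sum_{j=1}^{\ell}\bB(t)\cdot\bS_j .
\ee
This is the chain of Ref.~\cite{VB}, cut open next to the driven sites. The $J_j$
are any fixed bounded sequence of invertible diagonal matrices, so no disorder
average is taken. The field $\bB$ is smooth and non-constant, with period $\tau$.
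The spins obey
\be
\dot\bS_j=-\boldsymbol\Omega_j\times\bS_j,\qquad
\boldsymbol\Omega_j=J_{j-1}\bS_{j-1}+J_j\bS_{j+1}-\bB(t)\,1_{j\le\ell},
\label{eq:eom}
\ee
with missing neighbours omitted. In terms of the rotation generators
$G_j^\alpha=({\bf e}_\alpha\times\bS_j)\cdot\nabla_j$, the Liouville operator is
$\cL_t=-\sum_j\boldsymbol\Omega_j\cdot{\bf G}_j$.

We call the chain \emph{axial} if $J_j^x=J_j^y$ for all $j$. The undriven motion
then conserves $M=\sum_jS_j^z$, and we set $p=2$ and $c_j=(h_j,-S_j^z)$.
Otherwise we set $p=1$ and $c_j=h_j$. In both cases $h_L=0$ and $c=\sum_jc_j$.
Lagrange multipliers $\lambda\in\mathbb R^p$ are written as $(b,\eta)$, with
$\eta=0$ if $p=1$. Thus $\lambda\cdot c=bH_0-\eta M$.

\subsection{Collisions}

Fix a site $r>\ell$ and constants $\gamma,\kappa>0$, and let $L\ge2r$. Each site
$j\ge r$ carries an auxiliary variable $y_j\in\mathbb R^p$, which we call a
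thermometer. It stores the charge $-\kappa y_j$, so that the total charge is
\be
Q=c-\kappa\sum_{j\ge r}y_j .
\ee
Between collisions the spins follow Eq.~(\ref{eq:eom}) and the thermometers are
frozen. Each of the following collisions occurs independently at the rate
$\gamma$.
\begin{enumerate}
\item[(a)] \emph{Spin collision}, $r\le j\le L$. The spin $\bS_j$ is redrawn and
$y_j$ is shifted to the value $y_j'$ that keeps $Q$ fixed. The density of the new
spin is proportional to $e^{-\kappa|y_j'|^2/2}$.
\item[(b)] \emph{Thermometer collision}, $r\le j<L$. At fixed $y_j+y_{j+1}$, the
difference $\delta_j=y_j-y_{j+1}$ is redrawn from a centred Gaussian with
variance $2/\kappa$ per component.
\item[(c)] \emph{Phase flip}, $r\le j<L$, for axial chains only. Let $\theta_j$
be the azimuth of $\bS_{j+1}$ minus that of $\bS_j$. With probability $1/2$, all
spins beyond $j$ are rotated about $\hat{\bf z}$ by $-2\theta_j$. This reverses
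$\theta_j$ and preserves every other $\theta_i$, every $S_i^z$ and every $h_i$.
\end{enumerate}
All collisions conserve $Q$ and $V$. None refers to a temperature or to the
drive. Let $m$ be the product of the uniform measures on the spheres and the
Gaussian measures with weights $e^{-\kappa|y_j|^2/2}$. The transition operator
$\Pi$ of each collision is a conditional expectation with respect to $m$.

The equilibrium states are $\d\mu_\lambda\propto e^{-\lambda\cdot Q}\d m$. Under
$\mu_\lambda$ the spins have the weight $e^{-\lambda\cdot c}$, and the $y_j$ are
independent Gaussians with mean $\lambda$ and variance $1/\kappa$. We start from
\be
\mu=\mu_{\lambda_0},\qquad\lambda_0=(\beta,0),\qquad\beta>0,
\ee
which gives the spins the initial ensemble of Ref.~\cite{VB}. A thermometer adds
$\kappa\beta^2$ to the heat capacity of its site. Both $\gamma$ and $\kappa$ may
be arbitrarily small, and $r$ may be arbitrarily large.

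Unless stated otherwise, $C$ denotes positive constants that depend only on
$\beta,\gamma,\kappa,r$ and $\sup_j\|J_j\|$. In particular, they do not depend on
$t$, $L$ or $\bB$.

\subsection{Entropy balance}

Let $\rho_t$ be the state at time $t$, and write $\rho_t[F]$ for expectations.
The first component $E(t)$ of $\Delta Q(t)=\rho_t[Q]-\mu[Q]$ is the absorbed
energy. It differs from the work done by the field by at most $2\ell\bar B$,
where $\bar B=\max|\bB|$. With ${\rm Ent}$ denoting relative entropy, we set
\be
\cS={\rm Ent}(\rho_t|\mu),\qquad\cD_\Pi={\rm Ent}(\rho_t|\rho_t\Pi),\qquad
\cD=\sum_\Pi\cD_\Pi .
\ee

Collisions preserve $\mu$, and the flow changes $H_0$ at a bounded rate. Hence
$\d\rho_t/\d\mu$ is bounded above and away from zero on finite time intervals,
and all integrals below converge. Let $f=\d\rho_t/\d m$. The flow preserves
$\int f\ln f\,\d m$, while each collision changes it at the rate
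\be
\gamma\int(\Pi f-f)\ln f\,\d m
=-\gamma\int(f-\Pi f)\ln\frac{f}{\Pi f}\,\d m\le-\gamma\cD_\Pi .
\ee
Since $\cS=\int f\ln f\,\d m+\beta E+{\rm const}$ and $\cS(0)=0$, we obtain
\be
\cS(t)+\gamma\int_0^t\cD\,\d t'\le\beta E(t).
\label{eq:balance}
\ee

We will repeatedly use the entropy inequality
\be
\rho[F]\le{\rm Ent}(\rho|\rho')+\ln\rho'[e^F].
\label{eq:ent}
\ee
Suppose that $\Pi e^{zF}\le e^{z^2\sigma^2/2}$ for all real $z$, where the
function $\sigma$ is unchanged by the collision. Applying Eq.~(\ref{eq:ent}) to
$zF-z^2\sigma^2/2$ with $\rho'=\rho_t\Pi$, and optimising over $z$, gives
\be
|\rho_t[F]|^2\le2\rho_t[\sigma^2]\,\cD_\Pi .
\label{eq:pinsker}
\ee
The hypothesis holds if $\Pi F=0$ and either $|F|\le\sigma$ or $F$ is
conditionally Gaussian with variance $\sigma^2$.

\section{Undriven system}\label{sec:undriven}

\subsection{Gibbs states}

A chain with bounded nearest-neighbour interactions is a Markov chain whose
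transition densities are bounded below. Its infinite-volume Gibbs state is
therefore unique. Correlations and the influence of boundary conditions decay
exponentially, uniformly for bounded parameters \cite{Georgii}.

Let $Q_\phi=\sum_j\phi_j(c_j-\kappa y_j)$, where $0\le\phi_j\le1$ is supported on
$n$ sites and $y_j=0$ for $j<r$. Each component $F$ of $Q_\phi-\mu[Q_\phi]$
satisfies $\ln\mu[e^{zF}]\le Cnz^2$. For the thermometers this is a Gaussian
integral. For the spins it follows from the decay of correlations in the tilted
measure if $|z|\le1$, and from boundedness if $|z|>1$. Equation~(\ref{eq:ent})
now yields
\be
|\rho_t[Q_\phi]-\mu[Q_\phi]|^2\le Cn\,\cS(t).
\label{eq:static}
\ee

Gibbs states can be recognised by integration by parts. Given a finite-range
exponent $\Phi$ and a vector field $Z$ acting on finitely many spins, we define
\be
\hat Zg=Zg-(Z\Phi)g .
\label{eq:hat}
\ee
This operation is conjugation by $e^\Phi$ and hence preserves commutators. We
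call spin $j$ \emph{thermal} in a state $\nu$ if $\nu[\hat G_j^\alpha g]=0$ for
all $\alpha$ and all smooth local $g$. Suppose that all spins are thermal, and
let $\Phi_I$ contain the terms of $\Phi$ that meet a finite set $I$. Then
$e^{\Phi_I}\nu$ is invariant under rotations of each spin in $I$. The conditional
density of these spins is thus proportional to $e^{-\Phi_I}$, and $\nu$ is the
Gibbs state of $\Phi$.

\subsection{Currents}

In the undriven region, the precession of spin $j$ moves energy from $h_{j-1}$ to
$h_j$ at the rate
\be
I_j=(J_{j-1}\bS_{j-1}\times\bS_j)\cdot J_j\bS_{j+1}.
\ee
For axial chains we also have $\dot S_j^z=I^z_{j-1}-I^z_j$, with
$I_j^z=-J_j^x(\bS_j\times\bS_{j+1})^z$.

Collisions average these currents to zero. If $p=1$, the redrawn spin in (a) is
distributed symmetrically about $\boldsymbol\Omega_j$, so $\Pi I_j=0$. If $p=2$,
then $I_j^z\propto\sin\theta_j$ is odd under the flip of $\theta_j$. The current
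$I_j$ changes sign under reflection in a plane containing $\hat{\bf z}$, and is
therefore odd under the joint flip of $\theta_{j-1}$ and $\theta_j$. It is thus
the sum of a term odd in $\theta_{j-1}$ and a term odd in $\theta_j$.

Now take $\psi_j=\min\{1,\max(j-r,0)/n\}$. The drive does not act on $Q_\psi$. By
local conservation, only the sites $r\le j\le r+n$ contribute to
$\d\rho_t[Q_\psi]/\d t$, each with a factor $1/n$. The flow contributes the
currents above. Collision (a) contributes a multiple of $\Pi h_{j-1}-h_{j-1}$,
collision (b) a multiple of $\delta_j$, and collision (c) nothing.
Equation~(\ref{eq:pinsker}) applies to each term with a constant $\sigma$. The
Cauchy-Schwarz inequality then gives
\be
\Big|\frac{\d}{\d t}\rho_t[Q_\psi]\Big|\le C\sqrt{\cD/n}.
\label{eq:flux}
\ee

\section{Driven system}\label{sec:driven}

\subsection{Arbitrary frequency}

Along every trajectory,
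\be
\frac{\d}{\d t}\big(\lambda\cdot Q+bV\big)={\bf q}(t)\cdot\sum_{j\le\ell}\bS_j,
\qquad{\bf q}=b\dot\bB-\eta\,\hat{\bf z}\times\bB .
\label{eq:q}
\ee
The charges that survive the drive thus form the linear space
$\Lambda=\{\lambda:{\bf q}\equiv0\}$. We call the drive \emph{rotating} if the
chain is axial and $\dot\bB=\omega\,\hat{\bf z}\times\bB$ for a constant
$\omega$. In this case $\Lambda$ is spanned by $v=(1,\omega)$. In every other
case $b=0$ on $\Lambda$. Indeed, $\Lambda$ is then $\{0\}$ unless the chain is
axial and $\bB\parallel\hat{\bf z}$ at all times. The distance $d$ from
$\lambda_0$ to $\Lambda$ is given by
\be
d^2=\frac{\beta^2\omega^2}{1+\omega^2}\quad\text{(rotating)},\qquad
d^2=\beta^2\quad\text{(otherwise)}.
\ee

Let $P_{\lambda,s}$ be the Gibbs state of the half-infinite chain with exponent
$\Phi=bH(s)-\eta M$. For a rotating drive, $P_{bv,0}$ is the rotating-frame
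ensemble of Ref.~\cite{VB} at inverse temperature $b$. For such drives we define
$\beta_{\rm rot}$ by
\be
k_L(\beta_{\rm rot}v)=k_L(\lambda_0),\qquad k_L(\lambda)=\mu_\lambda[v\cdot Q]/L .
\label{eq:brot}
\ee
At $\kappa=0$ this is the energy balance of Ref.~\cite{VB}, up to boundary terms.
The function $b\mapsto k_L(bv)$ vanishes at $b=0$. Its slope is minus the
variance of $v\cdot Q$ per site, and so is at most $-\kappa/2$ and locally
bounded, uniformly in $L$. Moreover, $-C\le k_L(\lambda_0)\le-\kappa\beta/2$.
Hence $\beta_{\rm rot}$ is unique and stays in a compact subset of $(0,\infty)$
as $L\to\infty$.

For $t=N\tau$ and $0\le s\le\tau$, we study the stroboscopic averages
\be
\langle g\rangle_s=\frac1N\sum_{i=0}^{N-1}\rho_{i\tau+s}[g]
\ee
of continuous functions $g$ of finitely many spins.

\begin{theorem}[Long-time states]\label{thm:states}
Let $t=N\tau\to\infty$ and $L\to\infty$ at any relative speed. Every such
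sequence has a subsequence along which, for all $g$ and uniformly in $s$,
\be
\langle g\rangle_s\to\int_\Lambda P_{\lambda,s}[g]\,w(\d\lambda),\qquad
\int_\Lambda|\lambda-\lambda_0|^2\,w(\d\lambda)\le Cd^2,
\label{eq:main}
\ee
where $w$ is a probability measure on $\Lambda$. If the drive is rotating and
$t/L^2\to\infty$, then along the whole sequence
\be
\langle g\rangle_s-P_{\beta_{\rm rot}v,s}[g]\to0,
\label{eq:global}
\ee
and the time-averaged state far from both ends approaches the Gibbs state with
the same multiplier.
\end{theorem}

If the drive is not rotating, all limit states have infinite temperature. They
are uniform, apart from a possible weight $e^{\eta M}$ for purely longitudinal
fields. Since $L$ may grow arbitrarily fast, the time needed to come within a
given distance of these states is bounded as $L\to\infty$. This conclusion
applies in particular to a circularly polarised field as soon as
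$J_j^x\ne J_j^y$ on some bond.

For a rotating drive, the limit state follows the field rigidly. It is symmetric
under reflection in the plane of $\hat{\bf z}$ and $\bB(s)$, so the mean
magnetisation has no phase lag. This holds at every frequency and already for
$1\ll t\ll L^2$. The bound in Eq.~(\ref{eq:main}) gives
$\int(b-\beta)^2\d w\le C\omega^2$. Slow rotation therefore keeps the driven
spins close to their initial temperature indefinitely.

\begin{theorem}[Absorption]\label{thm:abs}
Let $\xi=\min(\sqrt t,L)$. For all $t\ge1$,
\be
0\le E(t)\le Cd^2\xi+4\ell\bar B .
\label{eq:upper}
\ee
Conversely, $\liminf E(t)/\xi\ge d^2/C$ whenever $t\to\infty$ and $L\to\infty$.
\end{theorem}

Thus neither a small amplitude nor a high frequency changes the order of the
eventual absorption. By Eq.~(\ref{eq:balance}), we also have $\cS(t)/L\to0$ for
$t\ll L^2$, so the bulk is then still in its initial state. Together with
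Eq.~(\ref{eq:global}), this identifies $L^2$ as the timescale of global
relaxation.

\subsection{High frequency}\label{sec:hf}

Let $\bB(t)=\bB_1(\omega t)$, where $\bB_1$ is fixed and $2\pi$-periodic and
$\omega\ge1$. We use the standard form of stroboscopic averaging \cite{SVM}. For
each $K\ge1$ there is a periodic canonical change of variables, equal to the
identity at multiples of $\tau$, which turns the Hamiltonian into
\be
H_F+O(\omega^{-K}),\qquad H_F=\sum_{i=0}^{K-1}H_F^{(i)} .
\label{eq:normal}
\ee
Here $H_F^{(i)}=O(\omega^{-i})$ are the Floquet-Magnus terms, and $H_F^{(0)}$ is
the time average of $H$. The generating function is built from nested Poisson
brackets with at most $K$ factors, at least one of which is a drive term. The
transformation therefore acts only on the first $\ell+K-1$ spins, while $H_F-H_0$
and the remainder depend only on the first $\ell+K$. All estimates hold for
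derivatives of any order, uniformly in $L$. Let $P_F$ be the Gibbs state of
$\beta H_F$ on the half-infinite chain.

\begin{theorem}[Floquet-Gibbs transient]\label{thm:hf}
There is an $a>0$, depending only on $\beta$ and $\sup_j\|J_j\|$, with the
following property. If $r>\ell+K$ and $g$ is smooth and local, then
\be
|\langle g\rangle_0-P_F[g]|\le C_g\,t^{-a}
\qquad\text{for }1\le t=N\tau\le\min(\omega^K,L^2),
\ee
where $C_g$ is independent of $\omega$, $t$ and $L$.
\end{theorem}

At $t\simeq\omega^K$ the error is $O(\omega^{-aK})$. Any prescribed order of the
expansion is therefore resolved if the collision-free region is long enough.
Nevertheless $\lambda_0\notin\Lambda$, so by Theorem~\ref{thm:states} this
ensemble is never the final state.

\subsection{Hamiltonian region}\label{sec:rigid}

The following fact selects the space $\Lambda$. It concerns the Hamiltonian chain
alone and involves no collisions.

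\begin{lemma}\label{lem:rigid}
Let $\nu$ be a probability measure for the phase $s\in\mathbb R/\tau\mathbb Z$
and the spins $\bS_1,\bS_2,\ldots$, such that $\nu[Xg]=0$ for all smooth local
$g$, where $X=\partial_s+\cL_s$. Suppose that two neighbouring spins are thermal
for $\Phi=bH(s)-\eta M$. Then $\lambda=(b,\eta)\in\Lambda$ and
$\nu=\tau^{-1}\d s\,P_{\lambda,s}$.
\end{lemma}

To prove this, call an operator $O$ \emph{null} if $\nu[Og]=0$ for all smooth
local $g$. If $O$ is null, so is $OO'$ for any local differential operator $O'$.
Commutators of null operators are null. So is the product of a null operator with
a function that commutes with it. Choosing $g=g(s)$ shows that $s$ is uniformly
distributed.

Set ${\bf q}_j={\bf q}\,1_{j\le\ell}$. By Eq.~(\ref{eq:q}),
$X\Phi=\sum_j{\bf q}_j\cdot\bS_j$. Truncating $\Phi$ at a distant site adds only
terms near that site, which no fixed local vector field $Z$ can detect. Hence
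\be
[\hat Z,X]=\widehat{[Z,X]}+Z\Big(\sum_j{\bf q}_j\cdot\bS_j\Big).
\label{eq:comm}
\ee
Suppose that spins $j$ and $j+1$ are thermal. We have
\be
[G_j^\alpha,X]=-({\bf e}_\alpha\times\bS_j)\cdot
\big(J_{j-1}{\bf G}_{j-1}+J_j{\bf G}_{j+1}\big)
-\sum_{\alpha'}\Omega_j^{\alpha'}[G_j^\alpha,G_j^{\alpha'}].
\ee
The terms that rotate spins $j$ and $j+1$ become null under Eq.~(\ref{eq:hat}).
Equation~(\ref{eq:comm}) therefore shows that
\be
O^\alpha=({\bf e}_\alpha\times\bS_j)\cdot{\bf W},\qquad
{\bf W}={\bf q}_j-J_{j-1}\hat{\bf G}_{j-1},
\ee
is null, where ${\bf W}={\bf q}_1$ if $j=1$. Since ${\bf W}$ commutes with
$\hat{\bf G}_j$, the operator
\be
\sum_\alpha[\hat G_j^\alpha,O^\alpha]=-2\,\bS_j\cdot{\bf W}
\ee
is null as well. Since ${\bf W}$ also commutes with $\bS_j$, the identity
\be
{\bf W}=\bS_j(\bS_j\cdot{\bf W})+\sum_\alpha({\bf e}_\alpha\times\bS_j)\,O^\alpha
\label{eq:W}
\ee
shows that all components of ${\bf W}$ are null.

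If $j>1$, the components of $\hat{\bf G}_{j-1}-J_{j-1}^{-1}{\bf q}_j$ are thus
null. The term with ${\bf q}_j(s)$ drops out of their commutators, which are, up
to signs, the components of $\hat{\bf G}_{j-1}$. Spin $j-1$ is therefore thermal.
The mirror argument shows that spin $j+2$ is thermal, so all spins are thermal by
induction. At $j=1$ we find that multiplication by ${\bf q}(s)$ is null, which
means ${\bf q}\equiv0$. Conditioning on $s$ and using
Sec.~\ref{sec:undriven} identifies $\nu$. \hfill$\square$

\section{R\^ole of the reservoir}\label{sec:reservoir}

We now prove the three theorems. The key point is that a one-dimensional
reservoir removes energy so slowly that the mean rate of entropy production must
vanish. An overline will denote the time average over $[0,t]$.

\subsection{Absorption}

Split $Q=Q_{1-\psi}+Q_\psi$. Apply Eq.~(\ref{eq:static}) to the first part, and
integrate Eq.~(\ref{eq:flux}) for the second. With Eq.~(\ref{eq:balance}) we find
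\be
|\Delta Q|^2\le C(n+r)\cS+\frac{Ct}{n}\int_0^t\cD\,\d t'
\le C\Big(n+\frac tn\Big)E .
\ee
We may choose $n=\lceil\sqrt t\rceil$, or instead apply Eq.~(\ref{eq:static}) to
the whole chain. Hence $|\Delta Q|^2\le C\xi E$.

Let $\lambda$ be the orthogonal projection of $\lambda_0$ onto $\Lambda$.
Equation~(\ref{eq:q}) gives $|\lambda\cdot\Delta Q|\le2\beta\ell\bar B$.
Therefore
\be
\beta E=\lambda_0\cdot\Delta Q\le d\sqrt{C\xi E}+2\beta\ell\bar B,
\ee
which proves Eq.~(\ref{eq:upper}). In particular,
$\overline\cD=O(t^{-1/2})$ uniformly in $L$.

For axial chains, this argument needs only the phase flips. The upper bound thus
also holds without thermometers, when all transport is Hamiltonian.

\subsection{Profiles}

Next we bound the spatial variation of the thermometers. Let $y_I$ be their mean
over an interval $I$, and let $\|\cdot\|$ be the norm in $L^2(\rho_t)$. Suppose
that $I$ and $I'$ each have at least $k$ sites and lie in a common interval of
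$n$ sites. We claim that
\be
\|y_I-y_{I'}\|^2\le C\Big(n\cD+\frac{1+\cD}{k}\Big).
\label{eq:blocks}
\ee

Write $U=y_I-y_{I'}=\sum_ja_jy_j=\sum_jA_j\delta_j$, where $A_j=\sum_{i\le j}a_i$.
Then $|A_j|\le1$, and at most $n$ of the $A_j$ are non-zero. Put
$e_j=(a_j-a_{j+1})/2$. At most four of these numbers are non-zero, and
$|e_j|\le1/k$. The variable $U_j=U-e_j\delta_j$ is unchanged by the thermometer
collision on bond $j$. Denoting the corresponding $\cD_\Pi$ by $\cD_j$,
Eqs.~(\ref{eq:pinsker}) and (\ref{eq:ent}) give
\be
|\rho_t[\delta_j\cdot U_j]|\le C\sqrt{\cD_j}\,\|U_j\|,\qquad
\|\delta_j\|^2\le C(1+\cD_j).
\ee
Consequently
\be
\|U\|^2=\sum_jA_j\big(\rho_t[\delta_j\cdot U_j]+e_j\|\delta_j\|^2\big)
\le C\sqrt{n\cD}\Big(\|U\|+\frac{\sqrt{1+\cD}}{k}\Big)+C\,\frac{1+\cD}{k},
\ee
and Eq.~(\ref{eq:blocks}) follows.

Now let $I'$ consist of the first $n$ thermometers. Under $\mu$, the vector
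$y_{I'}-\lambda_0$ is Gaussian with variance $1/(\kappa n)$, so
Eq.~(\ref{eq:ent}) gives $\|y_{I'}-\lambda_0\|^2\le C(1+\cS)/n$. For every
interval $I\subset I'$ of $k$ sites, we conclude that
\be
\overline\rho\big[|y_I-\lambda_0|^2\big]\le
C\Big(n\overline\cD+\frac{1+\overline\cS}{n}+\frac{1+\overline\cD}{k}\Big).
\label{eq:profile}
\ee

\subsection{Local relaxation}\label{sec:local}

We regard $\overline\rho$ as a joint law of the phase, the spins and the
thermometers. For $k=1$ and $n=\lfloor\xi/2\rfloor$, the right-hand side of
Eq.~(\ref{eq:profile}) stays bounded by Eqs.~(\ref{eq:balance}) and
(\ref{eq:upper}). Each $y_j$ thus has a bounded second moment. Along a
subsequence, $\overline\rho$ therefore converges weakly to a measure $\nu$ on the
half-infinite chain.

For bounded $g$, Eq.~(\ref{eq:pinsker}) gives
$\overline\rho[\Pi g-g]=O(\overline\cD{}^{1/2})\to0$. Collisions (a) and (b)
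preserve continuity and locality, so $\nu$ is invariant under each of them. A
fixed local function is affected by a bounded number of collisions, flips
included. Integrating its equation of motion over $[0,t]$ and dividing by $t$
hence gives
\be
\nu[Xg]=0
\label{eq:stat}
\ee
whenever $g$ is a smooth local function of the phase and the spins, multiplied by
a bounded continuous function of finitely many thermometers.

Invariance under (b) implies invariance under the exchange of $y_j$ and $y_{j+1}$
with all other variables fixed. By the law of large numbers for exchangeable
sequences \cite{Kallenberg}, the mean of the first $k$ thermometers converges,
almost surely and in $L^2(\nu)$, to a random vector $\lambda$. Let $w$ be its
law. Exchangeability also gives $\nu[y_jF]=\nu[\lambda F]$ for every bounded
function $F$ of $\lambda$, the phase and the spins.

Integration by parts against the density in (a) shows that, for smooth functions
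$g$ of the phase and the spins,
\be
\Pi\big(G_j^\alpha g-g\,y_j\cdot G_j^\alpha c\big)=0,\qquad j\ge r .
\label{eq:ibp}
\ee
This collision does not change $\lambda$. For bounded continuous $\chi$, we
therefore have
\be
\nu\big[\chi(\lambda)\big(G_j^\alpha g-g\,\lambda\cdot G_j^\alpha c\big)\big]=0,
\qquad\nu[\chi(\lambda)Xg]=0 .
\label{eq:cond}
\ee
The second identity follows from Eq.~(\ref{eq:stat}) by approximating $\lambda$
with block means. Countably many $g$ suffice to test both identities. For
$w$-almost every $\lambda$, the conditional law of the phase and the spins thus
satisfies the hypotheses of Lemma~\ref{lem:rigid}. Hence $w$ is supported on
$\Lambda$, and the conditional law is $\tau^{-1}\d s\,P_{\lambda,s}$.

For smooth local $g$, the functions $s\mapsto\langle g\rangle_s$ are Lipschitz,
uniformly in $t$ and $L$. Their weak convergence is therefore uniform, and it
extends to continuous $g$ by approximation. Passing to the limit in
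Eq.~(\ref{eq:profile}) and then sending $k\to\infty$ yields
\be
d^2\le\int|\lambda-\lambda_0|^2\,\d w
\le C\liminf\Big(n\overline\cD+\frac{\overline\cS}{n}\Big)
\label{eq:sandwich}
\ee
for any choice of $n\to\infty$ with $n\le L/2$. For $n=\lfloor\xi/2\rfloor$, the
right-hand side is at most $Cd^2$ by Eqs.~(\ref{eq:balance}) and
(\ref{eq:upper}). This proves Eq.~(\ref{eq:main}).

The left-hand inequality gives the lower bound on absorption. Fix $A\ge1$, and
let $t_*$ be the largest multiple of $\tau$ not exceeding $\min\{t,(L/4A)^2\}$.
Any subsequence has a further subsequence along which Eq.~(\ref{eq:sandwich})
holds at the times $t_*$, with $n=\lceil A\sqrt{t_*}\rceil$. Bounding
$\overline\cS$ by Eq.~(\ref{eq:upper}), we obtain
\be
d^2\le CA\liminf\frac{1}{\sqrt{t_*}}\int_0^{t_*}\cD\,\d t'+\frac{Cd^2}{A}.
\ee
Choose $A$ so large that the last term is at most $d^2/2$. This choice does not
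depend on the drive. Since $\beta E(t)\ge\gamma\int_0^{t_*}\cD\,\d t'$ and
eventually $\sqrt{t_*}\ge\xi/(8A)$, Theorem~\ref{thm:abs} follows.
\hfill$\square$

\subsection{Global relaxation}

Let the drive be rotating and $t/L^2\to\infty$. Equation~(\ref{eq:upper}) then
gives $L\overline\cD\to0$ and $\overline\cS=O(L)$. The mean $Y$ of all
thermometers has a bounded second moment. By Eq.~(\ref{eq:blocks}),
\be
\overline\rho\big[|y_I-Y|^2\big]\le C/k+o(1)
\label{eq:flat}
\ee
uniformly over intervals $I$ of $k$ sites. In particular, along the subsequence
of Sec.~\ref{sec:local} the law of $Y$ converges to $w$.

Take any sequence of sites $x$ whose distance from both ends diverges, and centre
the chain at $x$. Along a subsequence, the couplings converge, and so does the
joint law of $Y$ and the configuration. The derivation of the first identity in
Eq.~(\ref{eq:cond}) now applies at every site. By Eq.~(\ref{eq:flat}), the
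multiplier $\lambda$ equals the limit of $Y$. Given this value, the spins are
therefore in the unique Gibbs state with that multiplier. For continuous $\chi$
of compact support, it follows that
\be
\overline\rho\Big[\chi(Y)\big(c_x-\kappa y_x-\mu_Y[c_x-\kappa y_x]\big)\Big]\to0 .
\ee
As the sequence $x$ was arbitrary, this convergence is uniform over the sites
more than $\sqrt L$ away from the ends. The remaining sites have bounded moments
and vanishing density. Averaging over $x$ thus gives
\be
\overline\rho\big[\chi(Y)\big(v\cdot Q/L-k_L(Y)\big)\big]\to0 .
\ee

The quantity $v\cdot Q+V$ is conserved along every trajectory, and its initial
variance is $O(L)$. We may hence replace $v\cdot Q/L$ by $k_L(\lambda_0)$. The
functions $k_L$ are locally Lipschitz, uniformly in $L$, so they converge along a
further subsequence to some $k_\infty$. We conclude that
$k_\infty(\lambda)=k_\infty(\lambda_0)$ for $w$-almost every $\lambda$. Now $w$
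is supported on the line $\{bv\}$, along which $k_\infty$ decreases with slope at
most $-\kappa/2$. By Eq.~(\ref{eq:brot}), $w$ is the point mass at
$\lim\beta_{\rm rot}v$. Every subsequence has a further subsequence with this
property, which completes the proof of Theorem~\ref{thm:states}.
\hfill$\square$

\subsection{Floquet-Gibbs transient}

To prove Theorem~\ref{thm:hf}, we make the argument quantitative. We use the
variables of Eq.~(\ref{eq:normal}) and take $\Phi=\beta H_F$ in
Eq.~(\ref{eq:hat}). Since $r>\ell+K$, the change of variables commutes with all
collisions. Constants may now depend on $K$ and $\bB_1$. A \emph{test function}
is a smooth function of a fixed finite set of spins whose derivatives of each
order are bounded uniformly in $\omega$. We set $\epsilon=t^{-1/4}$, so that
$\omega^{-K}\le\epsilon$, and we may assume that $t$ is large. Let $\nu$ be the
time-averaged law of the transformed spins.

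\emph{Stationarity.} The sum of $H_F$ and the energy of the thermometers changes
at the rate $O(\omega^{-K})$. For $t\le\omega^K$ we thus have $E=O(1)$, and hence
$\overline\cS=O(1)$ and $\overline\cD=O(1/t)$. For a test function $g$, let
$F_g(\vartheta)$ be its expectation at the phase $\vartheta=\omega s$, averaged
over the $N$ cycles. With $\cL_F$ the Liouville operator of $H_F$,
Eq.~(\ref{eq:pinsker}) gives
\be
\int_0^{2\pi}\big|\omega F_g'-F_{\cL_Fg}\big|\,\d\vartheta=O(\epsilon),\qquad
\omega\big(F_g(2\pi)-F_g(0)\big)=O(1/t).
\ee
It follows that $\nu[\cL_Fg]=O(\epsilon)$. It also follows that the oscillation
of $F_g$ over a period is at most $2\pi/\omega$ times that of $F_{\cL_Fg}$, plus
$O(\epsilon)$. Iterating $K$ times, we find
\be
\langle g\rangle_0=F_g(0)=\nu[g]+O(\epsilon).
\label{eq:strobe}
\ee

\emph{Spins with collisions.} Let $n=\lfloor\sqrt t/2\rfloor$ and $r\le j<r+n$.
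As before, write $y_j-y_{I'}=\sum_iA_i\delta_i$. Thermometer collisions leave any
function $u$ of the spins unchanged, so Eq.~(\ref{eq:pinsker}) gives
\be
|\overline\rho[u(y_j-\lambda_0)]|\le C\|u\|_\infty
\Big(n\overline\cD+\frac{1+\overline\cS}{n}\Big)^{1/2}\le C\epsilon\|u\|_\infty .
\label{eq:replace}
\ee
For a smooth vector-valued function ${\bf u}$ of the spins, Eq.~(\ref{eq:ibp})
shows that the spin collision annihilates
$\hat{\bf G}_j\cdot{\bf u}-\sum_\alpha u^\alpha(y_j-\lambda_0)\cdot G_j^\alpha c$.
This collision shifts $y_j$ by a bounded amount, and $\overline\rho[|y_j|^2]\le C$
by Eq.~(\ref{eq:profile}). Equations~(\ref{eq:pinsker}) and (\ref{eq:replace})
therefore yield
\be
|\nu[\hat{\bf G}_j\cdot{\bf u}]|\le
C\epsilon\big(\|{\bf u}\|_\infty+\|\hat{\bf G}_j\cdot{\bf u}\|_\infty\big).
\label{eq:approx}
\ee

\emph{Hamiltonian spins.} Call an operator $\zeta$-null if its action on each
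test function has expectation $O(\zeta)$. We know that $\cL_F$ and the
$\hat{\bf G}_j$ with $j\ge r$ are $\epsilon$-null. Suppose that all
$\hat{\bf G}_i$ are $\zeta$-null, which is trivially true for $\zeta=1$. Repeat
the steps from Eq.~(\ref{eq:comm}) to Eq.~(\ref{eq:W}) with $X=\cL_F$ and
${\bf q}_j=0$. The only new term comes from $H_F-H_F^{(0)}$. It is $\omega^{-1}$
times a local Hamiltonian vector field $\sum_i{\bf a}_i\cdot{\bf G}_i$, whose
coefficients are test functions. Such a field has no divergence, so after
Eq.~(\ref{eq:hat}) the new term acts as
$g\mapsto\omega^{-1}\sum_i\hat{\bf G}_i\cdot({\bf a}_ig)$. It is thus
$(\zeta/\omega)$-null. Descending from $j=r$, we find that all $\hat{\bf G}_i$
are $(\epsilon+\zeta/\omega)$-null. After $K$ repetitions they are all
$\epsilon$-null.

\emph{Identification of the state.} For $j\ge r$, let $T_j$ average over $\bS_j$
with the Gibbs weight $f=e^{\beta\boldsymbol\Omega_j\cdot\bS_j}$. For smooth $F$
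we have
\be
F-T_jF=\hat{\bf G}_j\cdot{\bf u},\qquad
{\bf u}=f^{-1}{\bf G}_j\Delta_j^{-1}\big[f(F-T_jF)\big],
\ee
where $\Delta_j={\bf G}_j\cdot{\bf G}_j$ is the Laplacian on the sphere. The
gradient of its Green function is integrable, so
$\|{\bf u}\|_\infty\le C\|F\|_\infty$. By Eq.~(\ref{eq:approx}), the sweep
$T=T_r\cdots T_{r+k-1}$ satisfies $|\nu[TF-F]|\le Ck\epsilon\|F\|_\infty$.

Let $T_*$ be the conditional Gibbs average over these $k$ spins. We have
$TT_*=T_*T=T_*$, and $T\ge e^{-C_1k}T_*$ as kernels, with $C_1$ depending only on
$\beta$ and $\sup_j\|J_j\|$. After $\lceil ke^{C_1k}\rceil$ sweeps we thus obtain
\be
|\nu[F-T_*F]|\le C\big(k^2e^{C_1k}\epsilon+e^{-k}\big)\|F\|_\infty .
\ee
For a fixed local $F$, the function $T_*F$ differs from the conditional
expectation $F^<=P_F[F|\bS_1,\ldots,\bS_{r-1}]$ by an amount exponentially small
in $k$. The rate again depends only on $\beta$ and $\sup_j\|J_j\|$. Choosing
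$k=\lceil\ln(1/\epsilon)/(2C_1)\rceil$ gives
\be
\nu[F-F^<]=O(t^{-a})
\label{eq:outer}
\ee
for some $0<a\le1/4$ with the same dependence.

Finally, let $f^<$ be the density of the first $r-1$ spins under $P_F$, and let
$\Delta=\sum_{i<r}\Delta_i$. Define the test functions
\be
{\bf u}_i=(f^<)^{-1}{\bf G}_i\Delta^{-1}\big[f^<(g^<-P_F[g])\big],\qquad
R=\sum_{i<r}\hat{\bf G}_i\cdot{\bf u}_i .
\ee
Then $R^<=(f^<)^{-1}\sum_i{\bf G}_i\cdot(f^<{\bf u}_i)=g^<-P_F[g]$, while
$\nu[R]=O(\epsilon)$. Applying Eq.~(\ref{eq:outer}) to $F=g-R$ gives
$\nu[g]=P_F[g]+O(t^{-a})$. Together with Eq.~(\ref{eq:strobe}), this proves
Theorem~\ref{thm:hf}. \hfill$\square$

\section{Perspectives}

We have derived both ensembles proposed in Ref.~\cite{VB} for a reservoir with
weak conservative collisions, and found where each applies. The Floquet-Gibbs
state describes a fast drive over a long but finite time. The rotating-frame
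state is final at every frequency, but requires an exact symmetry. Without that
symmetry, lengthening the reservoir does not prevent overheating, because a
diffusive chain cannot carry a steady flux of heat to infinity.

Our results have definite limits. The three theorems need $\gamma>0$, and their
constants are not uniform as $\gamma,\kappa\to0$ or $r\to\infty$. They therefore
do not settle the purely Hamiltonian problem. For that problem,
Lemma~\ref{lem:rigid} shows only that no periodic state can keep two neighbouring
spins exactly thermal at $\lambda_0$. Theorem~\ref{thm:states} gives no rate of
convergence. For rotating drives with $t\lesssim L^2$, we have not shown that $w$
is a point mass, although the fitted temperatures of Ref.~\cite{VB} suggest that
it is. Determining this temperature seems to require a hydrodynamic limit for the
coupled diffusion of energy and magnetisation.

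The geometry of the reservoir enters Eqs.~(\ref{eq:flux}) and (\ref{eq:blocks})
through the resistance $n$ of a stretch of $n$ sites. The resistance to infinity
still diverges in two dimensions but is finite in three. We therefore expect,
without having proved it, that three is the lowest dimension in which a diffusive
reservoir can stabilise a generic local drive permanently.

\end{document}
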